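# Multi-pion thresholds in chiral perturbation theory

Claude

*Autonomous unpublished manuscript*

## 1 Prelude

The generating functional of chiral perturbation theory (CHPT) at order $p^4$ [1, 2], reviewed in [3], contains the matrix elements of the quark currents between the vacuum and any number of pions. Extracting them gets harder with every leg, because loops with more and more propagators enter. Here we evaluate them at threshold, in closed form, for **all multiplicities** $n$. The matrix elements are

| matrix element | $n$ | occurs in |
|---|---|---|
| $\langle n\pi\vert V_\mu^i\vert0\rangle$ | even | $e^+e^-\to n\pi$, $\tau\to n\pi\,\nu$ |
| $\langle n\pi\vert A_\mu^i\vert0\rangle$ | odd | $\tau\to n\pi\,\nu$ |
| $\langle n\pi\vert \hat m\,\bar qq\vert0\rangle$ | even | scalar form factors |

with $q=(u,d)$ and $m_u=m_d=\hat m$. The pseudoscalar density follows from $\partial^\mu A^i_\mu$.

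All multiplicities can be treated together by introducing the free field

$$z^i(x)=\sum_j z_j\,\delta^{i\,i_j}e^{ip_jx},\qquad \xi=\frac{\sqrt{z\cdot z}}{4F_\pi},\qquad \hat z^i=\frac{z^i}{\sqrt{z\cdot z}} .\tag{1.1}$$

Let $\langle O\rangle$ be the power series whose coefficient of $z_1\cdots z_n$ is $\langle\pi^{i_1}(p_1)\dots\pi^{i_n}(p_n)\,{\rm out}|O|0\rangle$. Keep the leading term in the pion three-momenta for each component. Isospin, $G$ parity and Lorentz invariance then give

$$\begin{aligned}
\langle \hat m\,\bar qq\rangle&={\rm const}+F_\pi^2M_\pi^2\sum_{n\ \rm even}s_n\,4nR_n\,\xi^n,\\
\langle A^i_\mu\rangle&=-F_\pi^2\sum_{n\ \rm odd}s_n\Big\{\frac4nR_n\,\partial_\mu(\xi^n\hat z^i)+\Big(W_n-\frac4nR_n\Big)\xi^n\partial_\mu\hat z^i\Big\},\\
\langle V^i_\mu\rangle&=F_\pi^2\sum_{n\ \rm even}s_nW_n\,\xi^n\,\epsilon^{ijk}\hat z^j\partial_\mu\hat z^k ,
\end{aligned}\tag{1.2}$$

where $s_n=(-1)^{\lfloor(n-1)/2\rfloor}$. The number $R_n$ is the amplitude for total spin 0. The amplitude for spin 1 is $W_n$ for even $n$ and $W_n-4R_n/n$ for odd $n$.

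Put $\varepsilon=M_\pi^2/(4\pi F_\pi)^2$, and let $E_n=1$ for even $n$ and $E_n=0$ for odd $n$. For two flavours we show that, **for every $n\ge1$**,

$$R_n=1+\varepsilon\Big[(n-1)\,a-\tfrac12(n^2-1)\,b+\tfrac32E_n\,\rho\Big]+O(\varepsilon^2),\tag{1.3}$$

$$W_n=\tfrac43n(n^2+2)+\varepsilon\,w_n+O(\varepsilon^2),\tag{1.4}$$

$$\begin{aligned}
w_n=n\Big\{&-\tfrac4{15}(n-1)(n-2)(n^2-2n+2)\,a+\tfrac1{15}(n^4-1-15E_n)\,c\\
&+\tfrac29(n^4+2n^2-3+3E_n)\,\bar l_6-\tfrac2{135}(9n^4+190n^2+521+135E_n)\\
&+\tfrac23(5n^2+3+9E_n)\,\rho\Big\}-\frac{16}3\sum_{0\le k\le n/2}{}'\;N_{n-2k,k}\,\delta_k .
\end{aligned}\tag{1.5}$$

A prime on a sum means that the term $k=0$ has weight $\frac12$. The scale-independent couplings $\bar l_i$ of [1] enter through $\bar l_6$ and

$$\begin{aligned}
a&=2\bar l_1+4\bar l_2+\tfrac14\bar l_3+\bar l_4+\tfrac{29}4-6\rho,\\
b&=\tfrac43\bar l_1+\tfrac83\bar l_2+\tfrac12\bar l_3-2\bar l_4+\tfrac52-3\rho,\\
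c&=\tfrac83\bar l_1+4\bar l_4+8 .
\end{aligned}\tag{1.6}$$

The remaining quantities are pure numbers:

$$\begin{gathered}
\rho_0=2,\qquad \rho_k=\sqrt{1-k^{-2}}\,\big(2\,{\rm arcosh}\,k-i\pi\big)\quad(k\ge1),\qquad \rho=\rho_2,\\
\delta_k=\frac{\rho_k-\rho}{k^2-4}\quad(k\ne2),\qquad \delta_2=\frac\rho{24}+\frac14,\qquad N_{0k}=(k+1)^2(k+2),\\
N_{mk}=\tfrac12m^4+4km^3+(8k^2+5)m^2+4k(k^2+4)m+8k^2+\tfrac52+\tfrac32E_m\quad(m\ge1).
\end{gathered}\tag{1.7}$$

Section 3 extends the result to three flavours.

At general kinematics, the one-loop currents are known for two pions [1, 2], three pions [4] and four pions [5]. The two-pion form factors are also known beyond one loop [6]. The generating functional has been made explicit for loops with up to three propagators [7], and pion scattering has been computed at one loop for six legs [8]. We know of no earlier one-loop result for a current and five or more pions, and of no all-multiplicity formula at this order.

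The method has the following antecedents. Brown [9] obtained tree-level threshold amplitudes from a classical solution. Voloshin and Smith [10] added one loop in $\phi^4$ theory, and Voloshin [11] connected zeros of threshold amplitudes with reflectionless potentials. The solution needed here is the neutral pion domain wall [12], whose fluctuation operators were used in [13] to compute its free energy. The spin-1 amplitudes require a further step: they vanish for pions exactly at rest, and we obtain them from a nonlocal response function of the wall, evaluated in subsection 2.3.

## 2 Effective theory at threshold

We work in Euclidean space and set $M_\pi=1$. The pion field is a unit four-vector $U$. In the absence of sources, $\chi=(M^2,\mathbf 0)$ with $M^2=2B\hat m$. The Lagrangian is [1]

$$\begin{aligned}
{\cal L}_2={}&\tfrac12F^2(\nabla U)^2-F^2\chi\cdot U,\\
{\cal L}_4={}&-l_1[(\nabla U)^2]^2-l_2(\nabla_\mu U\cdot\nabla_\nu U)^2+l_4(\chi\cdot U)(\nabla U)^2\\
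&-(l_3+l_4)(\chi\cdot U)^2-l_6\,\nabla_\mu U\cdot F_{\mu\nu}\nabla_\nu U+\dots,
\end{aligned}\tag{2.1}$$

with $F_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$. We have rewritten the $l_4$ term of [1] with the equation of motion. The omitted terms are contact terms, isospin-breaking terms, or quadratic in $F_{\mu\nu}$. They do not contribute here.

At the scale $\mu=M_\pi$,

$$l_i=\gamma_i\Big(\lambda+\frac{\bar l_i}{32\pi^2}\Big),\qquad(\gamma_1,\gamma_2,\gamma_3,\gamma_4,\gamma_6)=\big(\tfrac13,\tfrac23,-\tfrac12,2,-\tfrac13\big).\tag{2.2}$$

Here $\lambda=[16\pi^2(d-4)]^{-1}+\dots$ is the pole term defined in [2, 3].

To order $p^4$, the graphs for $\langle O\rangle$ are the tree graphs of

$$S=\int({\cal L}_2+{\cal L}_4)+\tfrac12{\rm Tr}\ln(-d_\mu d_\mu+\sigma),\qquad
\sigma^{AB}=\nabla_\mu U^A\nabla_\mu U^B+\delta^{AB}\big[\chi\cdot U-(\nabla U)^2\big].\tag{2.3}$$

The operator acts on vectors orthogonal to $U$, and $d_\mu$ is the projection of $\nabla_\mu$ onto that space [1]. To sum these graphs, we solve $\delta S/\delta U=0$ as a power series whose linear term is the normalized field $z$. We then differentiate $S$ with respect to the source of $O$ [9, 10].

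The threshold limit exists at this order. Tree propagators carry the momentum of at least three pions and are off shell. Every vertex on the loop, except the one fed by the current, emits pions. At threshold the loop propagators therefore share one three-momentum and have distinct energies, so at most two of them are on shell together. Only normal thresholds arise, and only the two-pion subenergies sit at their branch points. These generate corrections to (1.2) of relative order $|\mathbf p_j-\mathbf p_k|$.

For pions at rest, $\hat z$ is constant and we may take it along the third axis. Then $U=(\cos\theta,0,0,\sin\theta)$ and $\xi=e^\tau$, where $\tau$ is Euclidean time up to a constant. A prime on a function denotes $d/d\tau$. The lowest-order equation $\theta''=\sin\theta$ has the solution

$$\theta=4\arctan\xi,\qquad \theta'^2=4h,\qquad\cos\theta=1-2h,\qquad\sin\theta=-t\,\theta',\tag{2.4}$$

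where $t=\tanh\tau$ and $h=1-t^2$.

To first order in the momenta, $\xi$ and $\hat z$ acquire gradients. A gradient of $\xi$ is a boost of (2.4) and needs no new calculation. A gradient of $\hat z$ can be removed by a local isospin rotation, which leaves behind a constant spatial vector field.

We therefore introduce, along one spatial direction $r$,

$$\nabla_r=\partial_r+e_1f^T-fe_1^T,\qquad f=(\alpha(\tau),0,0,\beta(\tau)),\qquad e_1=(0,1,0,0).\tag{2.5}$$

The axial field is $\alpha$ and the vector field is $\beta$. With $e_L=\partial U/\partial\theta$, define

$$v=f\cdot U,\qquad \Gamma=f\cdot e_L .$$

Then $\nabla_rU=v\,e_1$, and $\Gamma$ is the connection between the directions $e_1$ and $e_L$. The currents are the derivatives of $S$ with respect to $\alpha(\tau)$ and $\beta(\tau)$, taken at $\alpha=0$ and constant $\beta$, to first order in $\beta$. Reflection of $x_r$ shows that $U$ does not change at this order.

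### 2.1 One-loop graphs

In the frame $(e_L,e_1,e_2)$, the matrix $\sigma$ is diagonal:

$$\sigma_{LL}=\chi\cdot U-v^2,\qquad\sigma_{11}=\chi\cdot U-\theta'^2,\qquad\sigma_{22}=\chi\cdot U-\theta'^2-v^2 .\tag{2.6}$$

Let $\mathbf l$ be the spatial loop momentum and $\omega^2=\mathbf l^2+1$. For $f=0$, the fluctuation operators on the solution (2.4) are

$$-\partial_\tau^2+\omega^2-\nu h ,\tag{2.7}$$

with $\nu=2$ for the longitudinal mode and $\nu=6$ for the two transverse modes. We call their inverses $G_\nu$.

These inverses are understood as power series in $\xi$. At any given order the Born integrals converge for large $\omega$ and are rational in $\omega$. The Feynman prescription is the continuation $\omega^2\to\omega^2-i0$.

The diagonal $G=G_\nu(\tau,\tau)$ is a product of two solutions of the homogeneous equation. It thus satisfies

$$G'''=4(\omega^2-\nu h)G'-2\nu h'G .$$

Using $(h^j)''=4j^2h^j-2j(2j+1)h^{j+1}$, one finds

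$$G_\nu(\tau,\tau)=\frac1{2\omega}\sum_{j\ge0}h^j\prod_{i=1}^j\frac{2i-1}{2i}\,\frac{\nu-i(i-1)}{\omega^2-i^2}.\tag{2.8}$$

The series terminates for both $\nu=2$ and $\nu=6$.

Write $\int_l=\int d^{d-1}l/(2\pi)^{d-1}$. We need only the tadpole and the standard two-point integral at $s=4k^2$:

$$\Delta=\int_l\frac1{2\omega}=2\lambda,\qquad J_k=\int_l\frac1{4\omega(\omega^2-k^2)}=-2\lambda+\frac{1-\rho_k}{16\pi^2}.\tag{2.9}$$

Note that $\rho_1=0$. The longitudinal and transverse loops, $g_L=\int_lG_2(\tau,\tau)$ and $g_T=\int_lG_6(\tau,\tau)$, are

$$g_L=\Delta+2hJ_1,\qquad g_T=\Delta+6hJ_1-\frac{6\rho}{16\pi^2}h^2.\tag{2.10}$$

The first variation of the trace in (2.3) at $f=0$ is

$$\int\Big[\big(\tfrac12g_L+g_T\big)\,\delta(\chi\cdot U)-g_T\,\delta(\theta'^2)\Big].$$

The part of the trace quadratic in $f$ is

$$\frac12\int(\Gamma^2-v^2)(g_L+g_T)-2\iint\Gamma(\tau)\Gamma(\tau')\int_l\frac{\mathbf l^2}{d-1}\,G_2(\tau,\tau')G_6(\tau,\tau').\tag{2.11}$$

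The double integral comes from two insertions of the vertex $\pm2i\Gamma l_r$, which changes the longitudinal mode into the mode along $e_1$.

### 2.2 Local action and spin-0 amplitudes

Adding (2.1), the variation of $S$ takes the form

$$\delta S=\int\Big\{\tfrac12K\,\delta(\theta'^2)-\frac C{M^2}\,\delta(\chi\cdot U)+\beta\big[H\sin\theta\,\delta v+X\,\delta\Gamma+2l_6\,\theta'\sin\theta\;e_L\cdot\delta f'\big]\Big\}.\tag{2.12}$$

In the last bracket only $f$ is varied. The coefficient functions are

$$\begin{aligned}
C&=M^2\big[F^2-\tfrac12g_L-g_T+2(l_3+l_4)\cos\theta-l_4\theta'^2\big],\\
K&=F^2-2g_T-4(l_1+l_2)\theta'^2+2l_4\cos\theta,\\
H&=F^2-g_L-g_T-4l_1\theta'^2+2l_4\cos\theta,\\
X&=(g_L+g_T)\cos\theta-4\int_l\frac{\mathbf l^2}{d-1}\int d\tau'\,G_2(\tau,\tau')G_6(\tau,\tau')\cos\theta(\tau').
\end{aligned}\tag{2.13}$$

At $h=0$ we have $K=H=F_\pi^2$ and $C=F_\pi^2M_\pi^2$. These conditions give the usual one-loop mass and decay constant. They also normalize the linear term of the solution to $4\xi$.

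Inserting (2.2) and (2.10), we find that $C$ and $K$ are finite:

$$\begin{gathered}
C=F_\pi^2\Big(1+\varepsilon\sum_jc_jh^j\Big),\qquad K=F_\pi^2\Big(1+\varepsilon\sum_jk_jh^j\Big),\\
c_1=\bar l_3-8\bar l_4-7=3b-2a-3\rho,\qquad c_2=6\rho,\\
k_1=-\tfrac83\bar l_1-\tfrac{16}3\bar l_2-4\bar l_4-12=b-2a-9\rho,\qquad k_2=12\rho .
\end{gathered}\tag{2.14}$$

All other $c_j$ and $k_j$ vanish.

The corrected angle $\hat\theta$ obeys $(K\hat\theta')'=C\sin\hat\theta$. In terms of $\hat h=\sin^2(\hat\theta/2)$, this equation reads

$$\frac12\hat\theta'^2\frac{dK}{d\hat h}+\frac14K\frac{d(\hat\theta'^2)}{d\hat h}=C .$$

Put $\hat\theta(\tau)=\theta(\tau+\varepsilon\zeta)$ with $\zeta(-\infty)=0$, so that $\hat\theta'^2=4\hat h(1+2\varepsilon\zeta')$. The terms of order $\varepsilon$ give

$$\zeta'=\sum_{j\ge1}\frac{c_j-(2j+1)k_j}{2(j+1)}\,h^j .\tag{2.15}$$

With (2.14) this is $\zeta'=(a+6\rho)h-9\rho h^2$, whence

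$$\zeta=a(1+t)-3\rho\,ht .\tag{2.16}$$

An axial field $a^3_0$ only shifts $\hat\theta'$, so the time component of the axial current is given by $K\hat\theta'$. The scalar density is $-C\cos\hat\theta$, up to a constant. Using $t(1+t)=1+t-h$, we obtain

$$\begin{aligned}
K\hat\theta'&=2F_\pi^2\,{\rm sech}\,\tau\,\big\{1+\varepsilon[-a(1+t)+bh]\big\},\\
-C\cos\hat\theta&={\rm const}+2F_\pi^2\,h\,\big\{1+\varepsilon[-\tfrac12c_1-2a(1+t)+3bh]\big\}.
\end{aligned}\tag{2.17}$$

It remains to expand in $\xi$. The coefficient of $s_n\xi^n$ in ${\rm sech}\,\tau$ is 2 for odd $n$. In $h$ it is $2n$ for even $n$. Each derivative multiplies a coefficient by $n$. All other coefficients follow from

$$({\rm sech}^m)'=-m\,t\,{\rm sech}^m,\qquad({\rm sech}^m)''=m^2{\rm sech}^m-m(m+1)\,{\rm sech}^{m+2}.\tag{2.18}$$

In the first line of (2.17), the factors $t$ and $h$ inside the braces become $-n$ and $(1-n^2)/2$. In the second line they become $-n/2$ and $(4-n^2)/6$. This proves (1.3) for both parities of $n$.

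### 2.3 Spin-1 amplitudes

The function $X$ involves two different propagators at unequal times. Their operators differ by $4h$, and $\cos\theta=1-2h$. The resolvent identity therefore gives

$$\int d\tau'\,G_2G_6\cos\theta=Y-\tfrac12\big[G_6(\tau,\tau)-G_2(\tau,\tau)\big],\qquad Y=\int d\tau'\,G_2G_6 .\tag{2.19}$$

The homogeneous solutions of (2.7) are

$$\psi_2=e^{\omega\tau}(\omega-t),\qquad\psi_6=e^{\omega\tau}(\omega^2-1-3\omega t+3t^2),$$

together with their images under $\tau\to-\tau$. The Wronskians are $2\omega(\omega^2-1)$ and $2\omega(\omega^2-1)(\omega^2-4)$. Define $Q_\omega$ by $\psi_2\psi_6=e^{2\omega\tau}Q_\omega$:

$$Q_\omega=\omega^3-4\omega^2t+\omega(6t^2-1)+t-3t^3 .\tag{2.20}$$

With $y=-\xi^2$ one has $\sum'y^k=-t/2$ and $\sum ky^k=-h/4$. Direct differentiation then shows that

$$\psi_2\psi_6=\big(e^{2\omega\tau}\Phi_\omega\big)',\qquad\Phi_\omega=\tfrac12(\omega^2+2-6\omega t+3t^2)-2(\omega^2-1)\sum_{k\ge0}{}'\frac{y^k}{\omega+k}.\tag{2.21}$$

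Splitting the integral in $Y$ at $\tau'=\tau$, we get

$$\begin{aligned}
Y&=\frac{Q_\omega\Phi_{-\omega}-Q_{-\omega}\Phi_\omega}{4\omega^2(\omega^2-1)^2(\omega^2-4)}\\
&=\frac1{4\omega(\omega^2-1)(\omega^2-4)}\Big[\omega^2+1-6t^2+4\sum_{k\ge0}{}'\frac{y^kQ_k}{\omega^2-k^2}\Big].
\end{aligned}\tag{2.22}$$

In the second step, the polynomial part of $\Phi_\omega$ contributes $\omega^2+2-15t^2$ to the bracket. The series contributes $4\sum'y^k[k-4t+Q_k/(\omega^2-k^2)]$, and $4\sum'y^k(k-4t)=9t^2-1$.

The factor $\mathbf l^2=\omega^2-1$ in (2.13) cancels one denominator of $Y$. Partial fractions then reduce the momentum integral to (2.9):

$$X=(1-2h)\Big(g_L+g_T-\frac{2\Delta}{d-1}\Big)+(1-3h)^2\frac{4J_2}{d-1}+\frac1{16\pi^2}\frac{16}3\,\Sigma,\qquad\Sigma=\sum_{k\ge0}{}'\delta_k\,y^kQ_k .\tag{2.23}$$

The term $k=2$ has a double pole at $\omega=2$, away from the endpoint of the integration. It yields the derivative $d\rho_k/d(k^2)$ at $k=2$, which is the value $\delta_2$ in (1.7).

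We now expand at $d=4$, keeping the finite terms that arise when $1/(d-1)$ multiplies a pole. The result is

$$\begin{gathered}
X=-\tfrac43\lambda h''+\varepsilon F_\pi^2\bar X,\qquad H=\tfrac83\lambda h+F_\pi^2\big[1+\varepsilon(6\rho h^2-ch)\big],\\
\bar X=(1-2h)\big(\tfrac49+8h-6\rho h^2\big)+\tfrac49(5-3\rho)(1-3h)^2+\tfrac{16}3\Sigma .
\end{gathered}\tag{2.24}$$

Write $\delta S/\delta\alpha=\beta{\cal A}$ and $\delta S/\delta\beta=\beta{\cal V}$. According to (1.2), ${\cal A}$ and ${\cal V}$ are the odd and even parts of $F_\pi^2\sum s_nW_n\xi^n$. From (2.12),

$${\cal A}+i{\cal V}=H\sin\hat\theta\,e^{i\hat\theta}+iXe^{i\theta}-2il_6\big(\theta'\sin\theta\,e^{i\theta}\big)' .\tag{2.25}$$

Since $\theta'\sin\theta=2h'$, the last term equals $l_6e^{i\theta}(8h\sin\theta-4ih'')$. With $\gamma_6=-\frac13$, its pole cancels those of $H$ and $X$ identically in $\tau$. The amplitudes are thus finite for every $n$.

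Inserting (2.16) and (2.24) in (2.25) gives

$$\begin{aligned}
\frac{\cal A}{F_\pi^2}=\sin\theta\cos\theta+\varepsilon\Big\{&a(1+t)\theta'\cos2\theta+\sin\theta\Big[-ch(1-2h)-\tfrac43\bar l_6h(3-5h)\\
&-\tfrac83+\tfrac{56}9h-4h^2+\rho\big(\tfrac43-5h\big)-\tfrac{16}3\Sigma\Big]\Big\},\\
\frac{\cal V}{F_\pi^2}=\sin^2\theta+\varepsilon\Big\{&a(1+t)\theta'\sin2\theta-4ch^2(1-h)+\tfrac16\bar l_6(\sin^2\theta)''\\
&+\tfrac83-\tfrac{104}9h+\tfrac{148}9h^2-8h^3\\
&+\rho\big(-\tfrac43+\tfrac{32}3h-10h^2\big)+\tfrac{16}3\Sigma\cos\theta\Big\}.
\end{aligned}\tag{2.26}$$

The coefficients of $s_n\xi^n$ follow from (2.18). Those of $\sin\theta\cos\theta$ and $\sin^2\theta$ are both $\frac43n(n^2+2)$. The others are:

| odd $n$ | coefficient | even $n$ | coefficient |
|---|---|---|---|
| $\sin\theta$ | $4n$ | $h$ | $2n$ |
| $h\sin\theta$ | $-\frac23n(n^2-1)$ | $h^2$ | $-\frac13n(n^2-4)$ |
| $h^2\sin\theta$ | $\frac1{30}n(n^2-1)(n^2-9)$ | $h^3$ | $\frac1{60}n(n^2-4)(n^2-16)$ |

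The two functions multiplying $a$ both have the coefficient $-\frac4{15}n(n-1)(n-2)(n^2-2n+2)$.

For the terms with $\Sigma$, write $Q_k=k^3+5k-6kh-t(4k^2+2-3h)$. The same rules give

$$e^{i\theta}Q_k=\sum_{m\ge0}N_{mk}(i\xi)^m ,$$

with $N_{mk}$ as in (1.7). Collecting terms proves (1.4) and (1.5).

### 2.4 The first few multiplicities

Table 1 displays the spin-1 results up to six pions.

**Table 1.** The spin-1 amplitude divided by its tree value is $1+\varepsilon r_n$. The entries are the coefficients of the indicated quantities in $r_n$.

| $n$ | $\bar l_1$ | $\bar l_2$ | $\bar l_3$ | $\bar l_4$ | $\bar l_6$ | 1 | $\rho$ | $\rho_3$ |
|---|---|---|---|---|---|---|---|---|
| 2 | 0 | 0 | 0 | 0 | 2/3 | −2/9 | 0 | 0 |
| 3 | 2/3 | −2/3 | 0 | 1 | 3/2 | 7/6 | 0 | 0 |
| 4 | 4/9 | −8/3 | −1/6 | 2 | 8/3 | −41/54 | 7/3 | 0 |
| 5 | 2/21 | −6 | −5/14 | 3 | 25/6 | −253/63 | 44/7 | 0 |
| 6 | −56/57 | −208/19 | −13/19 | 4 | 6 | −1711/171 | 748/57 | −16/57 |

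Besides the cancellation of all poles, the formulae pass four checks.

i) For one pion, $R_1=1$ and $w_1=0$, as required by the definition of $F_\pi$.

ii) For two pions,
$$R_2=1+\varepsilon\big(4\bar l_4-\tfrac12\bar l_3+\tfrac72\big),\qquad \tfrac1{16}W_2=1+\tfrac23\varepsilon\big(\bar l_6-\tfrac13\big).$$
These are the scalar and vector form factors of [1] at $s=4M_\pi^2$, the former in units of $M_\pi^2$.

iii) No intermediate state has phase space at the three-pion threshold, so the complex number $\rho$ must drop out there. Its total coefficient is $-12+12=0$ in $R_3$ and $48+96-144=0$ in $w_3$.

iv) In the form used in [1], the $l_4$ term does not contribute to the spin-1 amplitudes. These are proportional to $F^{2-n}$ at tree level, so $\bar l_4$ must enter $r_n$ with coefficient $n-2$. Equations (1.3) and (1.5) give this value for all $n\ge2$.

We have not compared the entries for $n=3$ and $n=4$ with the full expressions of [4, 5].

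### 2.5 Power counting at large multiplicity

The sum $\sum|\delta_k|$ converges, and $N_{n-2k,k}=O(n^4)$ uniformly in $k$. Hence

$$\frac{R_n-1}{\varepsilon}=-\frac b2\,n^2+O(n),\qquad r_n=\Big(\frac{c-4a-2}{20}+\frac{\bar l_6}6\Big)n^2+O(n).\tag{2.27}$$

The relative one-loop correction therefore grows like $(nM_\pi)^2/(4\pi F_\pi)^2$, with no factor $\ln n$ in the leading term.

In the spin-0 channel, the only absorptive part comes from $\pi\pi\to4\pi$, because the series (2.8) stops at $h^2$. Explicitly,

$${\rm Im}\,R_n=-\frac{3\sqrt3\,\pi}4\,\varepsilon\,\big[(n-1)(n-3)+E_n\big].\tag{2.28}$$

To indicate the size of the corrections, we take $\varepsilon=0.01445$ and the central values $\bar l_1=-0.4$, $\bar l_2=4.3$, $\bar l_3=2.9$, $\bar l_4=4.4$ and $\bar l_6=16.0$ [1, 6, 14].

**Table 2.** Threshold amplitudes at order $p^4$, divided by their tree values.

| $n$ | 2 | 3 | 4 | 5 | 6 |
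|---|---|---|---|---|---|
| spin 0 | 1.28 | 1.48 | $1.79-0.24i$ | $2.00-0.47i$ | $2.33-0.94i$ |
| spin 1 | 1.15 | 1.38 | $1.63-0.09i$ | $1.92-0.25i$ | $2.21-0.50i$ |

At the physical pion mass, the correction is as large as the tree term from five pions on. Those entries measure how the expansion breaks down and should not be read as precise predictions.

## 3 Kaons and eta in the loops

The solution (2.4) also solves the $SU(3)\times SU(3)$ theory, with the matrix field confined to the $u,d$ block. On these configurations, the Lagrangian ${\cal L}_4$ of [2, 3] reduces to (2.1) with

$$l_1=4L_1+2L_3,\quad l_2=4L_2,\quad l_4=8L_4+4L_5,\quad l_3+l_4=16L_6+8L_8,\quad l_6=-2L_9,\tag{3.1}$$

plus the terms $8Bm_sL_4(\nabla U)^2-32Bm_sL_6\,\chi\cdot U$. The relations (3.1) hold between bare vertices and replace (2.2). The Wess–Zumino–Witten term needs more independent momenta than are available and does not contribute.

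The four real kaon modes and the $\eta$ do not mix with the pions. Their potentials are

$$\sigma_K=Bm_s+\tfrac12\chi\cdot U-\tfrac14(\nabla U)^2,\qquad\sigma_\eta=\tfrac43Bm_s+\tfrac13\chi\cdot U .\tag{3.2}$$

The kaons couple to $\Gamma$ with half the pion charge, and the $\eta$ does not couple to it. On the solution (2.4),

$$\sigma_K=M_K^2-2h,\qquad \sigma_\eta=M_\eta^2-\tfrac23h .$$

Both operators are again of the form (2.7). Let $g_K$ and $g_\eta$ be the integrals $\int_l$ of (2.8), with

- $\nu=2$ and $\omega^2=\mathbf l^2+M_K^2$ for $g_K$;
- $\nu=\frac23$ and $\omega^2=\mathbf l^2+M_\eta^2$ for $g_\eta$.

Repeating the steps that led to (2.13), we find the additions

$$\begin{aligned}
\delta C&=M^2\big(32Bm_sL_6-g_K-\tfrac16g_\eta\big),\\
\delta K=\delta H&=16Bm_sL_4-g_K,\\
\delta X&=g_K\cos\theta-2\int_l\frac{\mathbf l^2}{d-1}\int d\tau'\,G_2(\tau,\tau')^2\cos\theta(\tau')\\
&=-2h\,g_K+4\int_l\frac{\mathbf l^2}{d-1}\,\frac{\partial G_\nu(\tau,\tau)}{\partial\nu}\Big|_{\nu=2}.
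\end{aligned}\tag{3.3}$$

The propagators in $\delta X$ carry the kaon mass. Its second form follows from

$$\int d\tau'\,G_\nu^2=-\frac{\partial G_\nu(\tau,\tau)}{\partial\omega^2},\qquad\int d\tau'\,h\,G_\nu^2=\frac{\partial G_\nu(\tau,\tau)}{\partial\nu},$$

and an integration by parts in $\mathbf l$.

The poles cancel with the coefficients $\Gamma_i$ of [2, 3]. In units of $\lambda h$, the poles of $K$ and $C$ are

$$K:\ 24+4-18-10=0,\qquad C:\ 14+4+\tfrac29-\tfrac{74}9-10=0 .$$

The poles of $H$, $X$ and $l_6$ are all $\frac32$ times their two-flavour values, so they again cancel in (2.25). For $n=2$, the term $\delta X$ reproduces the kaon loop in the electromagnetic form factor of [3].

Equation (2.15) holds for arbitrary $c_j$ and $k_j$. The three-flavour amplitudes are therefore the Taylor coefficients of $K\hat\theta'$, of $-C\cos\hat\theta$ and of (2.25), with the additions (3.3). Only the powers $h^j$ with $j\le n/2$ affect $n$ pions. Each amplitude is thus a finite sum of the elementary integrals (2.9), taken at the masses $M_\pi$, $M_K$ and $M_\eta$.

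This determines the leading threshold behaviour of the isovector currents, the isoscalar scalar density and the isovector pseudoscalar density to order $p^4$, for any number of pions. The momentum dependence away from threshold, isospin breaking and two-loop corrections are not covered.
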